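# Stability of the chirped pulse in a fiber ring laser mode-locked by nonlinear polarization rotation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a ring cavity made of a birefringent amplifying fiber and a polarizer, described by two coupled nonlinear Schrödinger equations with saturated gain. Its mode-locking diagram is usually drawn from a necessary condition: the net linear gain seen by the chirped pulse must be negative. We prove that this condition is also sufficient in an explicit domain of chirp and dispersion. An exact Lyapunov functional first gives the spectral stability of the pulse in the master equation at fixed energy, with no small parameter. We then show that, close to threshold, the untruncated two-component round-trip map has a pulse which attracts nearby fields exponentially. No quintic term is needed. When the dispersion $\beta_2$ and the gain filtering $\rho$ satisfy $|\beta_2|\le\rho/\sqrt2$, the result covers the whole mode-locking domain of the wave-plate angles.

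## 1 Introduction

A polarizer placed after a Kerr fiber turns the nonlinear rotation of the polarization into an intensity-dependent loss, which can lock the modes of a ring laser. Leblond *et al.* [1] reduced such a cavity to a cubic complex Ginzburg–Landau equation whose coefficients depend on the wave-plate angles. This equation has an explicit chirped pulse [2,3], which is unstable at fixed gain. In [1] the laser is taken to be mode-locked when the pulse has a negative net linear gain, which is the criterion of Haus *et al.* [4]. The stability of the pulse itself is left to a quintic term that is not computed, and the neighborhood of zero dispersion is singled out as an open problem.

Later work treated general polarization controllers [5] and quintic corrections [6,7]. For the master equation with saturated gain, the eigenvalues of the pulse were computed numerically by Chen *et al.* [8] and Wang *et al.* [9]. The closest analytical results are those of Kapitula, Kutz and Sandstede [10], who showed that saturation can stabilize the pulse by perturbing the nonlinear Schrödinger (NLS) soliton. That method requires anomalous dispersion and weak dissipation. The equation with real coefficients and fixed energy is a gradient flow, studied in [11]. For lumped cavity models, Shinglot and Zweck determined the essential spectrum, assuming that a pulse exists [12], and computed Floquet multipliers numerically [13]. We know of no stability proof for the chirped pulse away from the NLS and chirp-free limits, and of none for the cavity of [1].

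The purpose of this paper is to give both. We keep the equations of [1] and add only the usual saturation law, which produces the self-adjustment of the gain assumed there. Section 2.1 introduces the round-trip map and the stability conditions (8). Section 2.2 constructs a Lyapunov functional for the linearized master equation and leads to Theorem 1. Section 2.3 returns to the exact map and proves existence and nonlinear stability (Theorem 2). Section 2.4 gives the consequences for the operating regimes, including mode-locking at zero dispersion.

## 2 Theory

### 2.1 The round-trip map and its master equation

#### 2.1.1 Fiber, polarizer and gain

In the eigenaxes of a fiber of length $L$, the field $U=(u,v)^T$ obeys
$$
\partial_zU=\mathrm{diag}(g-iK,\,g+iK)\,U+a_g\partial_t^2U+i\gamma\,\mathcal N(U),\qquad a_g=\frac g{\omega_g^2}-\frac{i\beta_2}2, \tag{1}
$$
where $t\in\mathbb R$ and
$$
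\mathcal N(U)=\big(u|u|^2+Au|v|^2+Bv^2\bar u,\ \ v|v|^2+Av|u|^2+Bu^2\bar v\big)^T .
$$
Here $K$ is the birefringence, $\omega_g$ the gain bandwidth and $\gamma$ the Kerr coefficient. In silica $A=2/3$ and $B=1/3$.

The wave plates fix the vectors $e_\pm=(\cos\theta_\pm,\sin\theta_\pm)^T$. The amplitude $f_n$ after the polarizer evolves by
$$
U(0)=e_+f_n,\qquad f_{n+1}=\beta\,e_-^TU(L),\qquad g=\frac{g_p}{1+\|f_n\|_{L^2}^2/E_s}. \tag{2}
$$
The transmission $\beta$ lies in $(0,1)$, $g_p$ is the unsaturated gain and $E_s$ is the saturation energy.

#### 2.1.2 Threshold and scaling

Set
$$
Q_u=\cos\theta_+\cos\theta_-e^{-iKL},\qquad Q_v=\sin\theta_+\sin\theta_-e^{iKL},\qquad Q=Q_u+Q_v,
$$
and suppose $Q\ne0$. The threshold gain is $g_0=-L^{-1}\ln(\beta|Q|)>0$. We write $\rho=g_0/\omega_g^2$ and $a=\rho-i\beta_2/2$. The cubic coefficient found in [1] is
$$
b=\mathcal D_i-i\mathcal D_r=\frac{i\gamma}{QL}\,(Q_uP_u+Q_vP_v), \tag{3}
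$$
with
$$
P_u=(\cos^2\theta_++A\sin^2\theta_+)I_0+B\sin^2\theta_+\,I_+,\qquad
P_v=(\sin^2\theta_++A\cos^2\theta_+)I_0+B\cos^2\theta_+\,I_-,
$$
where $I_0=\int_0^Le^{2g_0z}dz$ and $I_\pm=\int_0^Le^{(2g_0\pm4iK)z}dz$.

Let $s=1+id$. As $d$ runs over $\mathbb R$, the argument of $s(s+1)=2-d^2+3id$ increases from $-\pi$ to $\pi$. We assume that $b/a\notin(-\infty,0]$, which holds whenever $\mathcal D_i>0$. A unique chirp $d$ and a unique $C>0$ are then defined by
$$
C^2b=a\,s(s+1). \tag{4}
$$

We put $f(t)=\varepsilon C\varphi(x)$, $x=\varepsilon t$ and $\delta=\varepsilon^2L$. The number $\varepsilon$ will measure the distance from threshold; the coefficients of the fiber remain fixed. Up to the constant factor $Q/|Q|$, Duhamel's formula gives the round trip exactly as
$$
\varphi\longmapsto e^{(g-g_0)L}\left[e^{\delta a_g\partial_x^2}\varphi+\delta N_\varepsilon(\varphi,g)\right], \tag{5}
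$$
$$
N_\varepsilon=\frac{i\gamma C^2}{QL}\int_0^Le^{\varepsilon^2(L-z)a_g\partial_x^2}\,e_-^TW_0(L)W_g(z)^{-1}\mathcal N(U(z))\,dz .
$$
Here $W_g(z)=\mathrm{diag}(e^{(g-iK)z},e^{(g+iK)z})$ and $U$ is now the scaled field.

The space $H^1(\mathbb R)$ is an algebra. The multiplier $e^{\varepsilon^2za_g\partial_x^2}$ and its derivatives in $g$ are uniformly bounded, because $\mathrm{Re}\,a_g>0$. For $\varphi$ bounded in $H^1$, $g$ near $g_0$ and $\varepsilon$ small, the contraction principle therefore gives
$$
U(z)=W_g(z)e^{\varepsilon^2za_g\partial_x^2}e_+\varphi+O(\varepsilon^2)
$$
in $H^1$, and the same for derivatives in $(\varphi,g)$. Thus $N_\varepsilon$ is smooth, with derivatives bounded uniformly in $\varepsilon$. Moreover $e^{\varepsilon^2za_g\partial_x^2}-1$ is $O(\varepsilon)$ from $H^1$ to $L^2$. When $g-g_0=O(\varepsilon^2)$, equations (3) and (4) then give
$$
\|N_\varepsilon-N_0\|_{L^2}+\|\partial_\varphi N_\varepsilon-\partial_\varphi N_0\|_{H^1\to L^2}=O(\varepsilon),\qquad N_0=as(s+1)|\varphi|^2\varphi. \tag{6}
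$$

#### 2.1.3 The chirped pulse

With $g=g_0+\varepsilon^2h$ and $\zeta=n\delta$, the formal limit of (5) is the master equation
$$
\partial_\zeta\varphi=h\varphi+a\left[\partial_x^2\varphi+s(s+1)|\varphi|^2\varphi\right]. \tag{7}
$$
It has the solution $\varphi_0e^{i\omega\zeta}$, where $\varphi_0=(\mathrm{sech}\,x)^s$ and $i\omega-h=as^2$. The net gain of this pulse is
$$
\mathcal T=-\mathrm{Re}(as^2)=\rho d^2-\rho-\beta_2d .
$$
The mode-locking domain of [1] is $\mathcal T<0$. This inequality implies $\mathcal D_i>0$, since $2s(s+1)=3s^2+|s|^2$. We shall prove stability under the conditions
$$
\boxed{\ \mathcal T<0,\qquad d^2\le2,\qquad \beta_2d\le2\rho.\ } \tag{8}
$$

By (2), a change of order one in $\|\varphi\|^2$ changes $g$ at order $\varepsilon$, while the shape evolves at order $\varepsilon^2$. We therefore first study (7) at fixed energy, with $h(\zeta)$ as a Lagrange multiplier. Section 2.3 justifies this limit.

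Write $\langle\varphi,\chi\rangle=\mathrm{Re}\int\bar\varphi\chi\,dx$. A perturbation $\chi$ of the pulse obeys
$$
\partial_\zeta\chi=\mathcal L\chi+h_1(\zeta)\varphi_0,\qquad\langle\varphi_0,\chi\rangle=0, \tag{9}
$$
$$
\mathcal L\chi=a\left[\partial_x^2\chi-s^2\chi+s(s+1)\big(2|\varphi_0|^2\chi+\varphi_0^2\bar\chi\big)\right],
$$
with $h_1$ real. The generator of (9) is $\mathcal L_c=\Pi\mathcal L$, acting on $\varphi_0^\perp$, where $\Pi$ is the orthogonal projection on $\varphi_0^\perp$. Spectra of real-linear operators always refer to their complexification.

### 2.2 Stability in the master equation

#### 2.2.1 Change of variables

We use the notation
$$
\nu=d^2,\qquad\sigma^2=|s|^2=1+\nu,\qquad\mu=-\mathcal T/\rho=1-\nu+\beta_2d/\rho .
$$
Conditions (8) become
$$
\nu\le2,\qquad0<\mu\le3-\nu. \tag{10}
$$
Let $y=\tanh x$ and $S=1-y^2$, so that $dy=|\varphi_0|^2dx$ and $\partial_x=S\partial_y$. Primes denote $\partial_y$, dots denote $\partial_\zeta$, and integrals in this section are over $-1<y<1$.

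It is enough to consider solutions of (9) lying in every Sobolev space, since generalized eigenfunctions do. Write $\chi=\varphi_0w$ and define
$$
M=\int_{-1}^y\mathrm{Re}\,w,\qquad\xi=Sw'+2sM,\qquad r=S\,\mathrm{Re}\,w+2yM .
$$
The quantity $\xi$ is the perturbation of $\partial_x\ln\varphi$ at a fixed value of the cumulated energy, as in the Lagrangian coordinates of gas dynamics.

The constraint in (9) gives $M(\pm1)=0$. The function $\varphi_0\xi=\partial_x\chi+sy\chi+2s\varphi_0M$ lies in every Sobolev space in $x$. Hence $\xi$ and $S\xi'$ belong to $L^2(dy)$, and $\sqrt S\xi$, $\sqrt Sw$, $\sqrt S\dot w$ vanish at $y=\pm1$. This justifies the integrations by parts below.

Differentiation gives $r'=\mathrm{Re}\,\xi$, and $r(\pm1)=0$. Therefore
$$
\int\xi=2im\quad\text{with $m$ real}. \tag{11}
$$
If $\xi=0$, then $r=S^2(M/S)'=0$, so $M$ is a multiple of $S$ and $w$ is a real combination of $i$ and $sy$. Conversely these two functions give $\xi=0$. Thus $\xi$ vanishes exactly on the span of the symmetry modes $i\varphi_0$ and $\partial_x\varphi_0$.

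Equation (9) now reads
$$
\dot w=a\left[\partial_x^2w-2sy\,\partial_xw+2s(s+1)S\,\mathrm{Re}\,w\right]+h_1=a\left[S\xi'-2sy\xi+2s^2r\right]+h_1 .
$$
Let $\Omega=X+iY$ be the primitive of $\bar s\xi$ with zero mean, and let $J\Omega=(S\Omega')'$. Since $\sigma^2r-\mathrm{Re}(s\Omega)$ does not depend on $y$,
$$
\bar s\dot w=a\Psi+\text{const},\qquad\Psi=J\Omega-2idy\Omega'+2s\,\mathrm{Re}(s\Omega). \tag{12}
$$

#### 2.2.2 The Lyapunov functional

We consider
$$
\mathcal E=\int|\Omega'|^2-\tfrac43\sigma^2m^2. \tag{13}
$$
By (11) and the Cauchy–Schwarz inequality, $\mathcal E\ge\frac13\int|\Omega'|^2$. For $d=0$ the first term is the classical second variation of the NLS Hamiltonian at fixed energy [14].

We have $\dot\Omega'=\bar sS\dot w'+2\sigma^2\dot M$. An integration by parts gives
$$
-\frac12\frac d{d\zeta}\int|\Omega'|^2=\mathrm{Re}\int\bar\Phi\,\bar s\dot w=\mathrm{Re}\Big(a\int\bar\Phi\Psi\Big),\qquad\Phi=J\Omega+2\bar sX. \tag{14}
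$$
The constant in (12) drops out because $\Phi$ has zero mean. This removes the multiplier $h_1$.

To evaluate (14), introduce
$$
F=J\Omega+\bar sy\Omega'+\sigma^2X,\qquad G=y\Omega'-\bar sX .
$$
Since $s+\bar s=2$, we have $\Phi=F-\bar sG$ and $\Psi=F-sG+2ids\,\Omega$. Hence
$$
\bar\Phi\Psi=|F|^2+s^2|G|^2-2s\,\mathrm{Re}(\bar FG)+2ids\,\bar\Phi\Omega .
$$
Now use $\mathrm{Re}(\bar FG)=\mathrm{Re}(\bar\Phi G)+|G|^2$ and $\mathrm{Re}\int\overline{J\Omega}\,y\Omega'=-\int(y^2+S/2)|\Omega'|^2$. They give
$$
\int\mathrm{Re}(\bar FG)=\tfrac12\int S\,(X'^2-2dX'Y'-Y'^2)-\sigma^2\!\int X^2 .
$$
Also $\int\bar\Phi\Omega=-\int S|\Omega'|^2+2s\int X\Omega$. Collecting terms with the help of $2s=\sigma^2+s^2$, we obtain the central identity
$$
\int\bar\Phi\Psi=\Gamma_a+s^2\Gamma_b, \tag{15}
$$
where the two forms are real:
$$
\Gamma_a=\int\Big[|F|^2+\tfrac{\sigma^2}2S\,(X'^2+2dX'Y'+3Y'^2)-\sigma^4X^2\Big],
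$$
$$
\Gamma_b=\int\Big[|G|^2-\tfrac12S\,(3X'^2-2dX'Y'+Y'^2)+(3-\nu)X^2-4dXY\Big].
$$
The right-hand side of (14) is thus $\rho(\Gamma_a+\mu\Gamma_b)$. Apart from $|F|^2$ and $|G|^2$, both forms are diagonal in the Legendre basis.

Let an index $k$ denote the coefficient of the Legendre polynomial $P_k(y)$. Put $c_k=2/(2k+1)$ and $\ell=k(k+1)$. Then $\Omega_0=0$, $(J\Omega)_k=-\ell\Omega_k$, and $\Gamma_a+\mu\Gamma_b=\sum_{k\ge0}c_k\Gamma_k$ with
$$
\begin{aligned}
\Gamma_k={}&|F_k|^2+\mu|G_k|^2+\tfrac\ell2\left[(\sigma^2-3\mu)X_k^2+2d(\sigma^2+\mu)X_kY_k+(3\sigma^2-\mu)Y_k^2\right]\\
&+\left[\mu(3-\nu)-\sigma^4\right]X_k^2-4d\mu X_kY_k .
\end{aligned} \tag{16}
$$

The lowest modes need separate treatment. Write
$$
\Omega_1=i\bar sm+V,\qquad V=p+iq,\qquad\tau=\sigma^2m .
$$
By (11), $\Omega(1)-\Omega(-1)=2i\bar sm$. Integration by parts then gives
$$
(y\Omega')_1=i\bar sm-2V,\qquad(y\Omega')_2-5(y\Omega')_0=-3\Omega_2,\qquad(y\Omega')_3=-7V-4\Omega_3. \tag{17}
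$$
From the first relation,
$$
\begin{aligned}
F_1&=d\tau-(3-\nu)p-2dq+i(-\tau+2dp-4q),\\
G_1&=-3p+i(\tau+dp-2q),\\
\Psi_1&=-6dq+i(-2\tau+6dp-2\sigma^2q).
\end{aligned}
$$
Using (11), (12) and $d\beta_2=\rho(\mu-1+\nu)$, we find
$$
\dot m=\int y\,\mathrm{Im}(\bar s\dot w)=c_1\mathrm{Im}(a\Psi_1)=c_1\rho\left[-2\tau+6dp+(3\mu+\nu-5)q\right].
$$
The second term of (13) adds $\frac43\tau\dot m$ to $-\dot{\mathcal E}/2$. We include it in the term $k=1$ and get
$$
-\frac{\dot{\mathcal E}}{2\rho}=\Gamma(\mu):=c_1\tilde\Gamma_1+\sum_{k\ne1}c_k\Gamma_k, \tag{18}
$$
$$
\begin{aligned}
\tilde\Gamma_1={}&\tfrac43\tau^2+\tfrac23(11-\nu-3\mu)\tau q+(9-3\nu+9\mu)p^2\\
&-2d(\sigma^2+3\mu)pq+(19+7\nu+3\mu)q^2 .
\end{aligned} \tag{19}
$$

#### 2.2.3 Sign of the dissipation

For fixed $d$ and $\Omega$, the form $\Gamma(\mu)$ is affine in $\mu$. It therefore suffices to examine the two ends of the interval (10). Throughout, $0\le\nu\le2$ and $\sigma^2\le3$.

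*The end $\mu=0$.* Minimizing the diagonal part of (16) over $Y_k$ gives
$$
\Gamma_k\ge|F_k|^2+\sigma^2\left[\ell(3-\nu)/6-\sigma^2\right]X_k^2 .
$$
The coefficient of $X_k^2$ is positive for $k\ge4$. It is at least $-6$ for $k=2$ and at least $-3$ for $k=3$.

By (17), $F_2-5F_0=-(6+3\bar s)\Omega_2+\sigma^2X_2$, whose modulus is at least $6|X_2|$. The Cauchy–Schwarz inequality gives
$$
c_0|F_0|^2+c_2|F_2|^2\ge\tfrac16c_2|F_2-5F_0|^2. \tag{20}
$$
The right-hand side is at least $6c_2X_2^2$, so $c_0\Gamma_0+c_2\Gamma_2\ge0$.

Minimizing (19) over $\tau$ subtracts $(11-\nu)^2q^2/12$. Therefore
$$
\tilde\Gamma_1-\tfrac32|V|^2\ge\tfrac32p^2-2d\sigma^2pq+7\sigma^2q^2\ge0,
$$
because $\nu\sigma^2\le6<21/2$. Thus $c_1\tilde\Gamma_1\ge|V|^2$.

Finally, $F_3+7\bar sV=-(12+4\bar s)\Omega_3+\sigma^2X_3$ has modulus at least $13|X_3|$. Hence
$$
169X_3^2\le\left(\tfrac72+49\sigma^2\right)\left(c_3|F_3|^2+|V|^2\right)\le151\left(c_3|F_3|^2+|V|^2\right).
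$$
Since $3c_3<1$, this gives $c_1\tilde\Gamma_1+c_3\Gamma_3\ge0$. We conclude that $\Gamma(0)\ge0$.

*The end $\mu=3-\nu$.* After minimization over $\tau$, the form (19) is at least
$$
12p^2-2d(10-2\nu)pq+25q^2 .
$$
Since $\nu(10-2\nu)^2\le200<300$, the form $\tilde\Gamma_1$ is positive definite in $(\tau,p,q)$.

For the other modes, $\mu+\sigma^2=4$ gives
$$
|F_k|^2+\mu|G_k|^2=\tfrac\mu4|\Phi_k|^2+\tfrac14|Z_k|^2,\qquad Z=sF+\mu G .
$$
Thus $\Gamma_k=\frac14|Z_k|^2+\Theta_\ell(X_k,Y_k)$, where
$$
\Theta_\ell=\tfrac\mu4\left[(\ell-2)^2X^2+(\ell Y+2dX)^2\right]+\left[2\ell(\nu-2)+8-8\nu\right]X^2+4d(\ell-\mu)XY+2\ell\nu Y^2 .
$$
For $k=3$,
$$
\Theta_{12}=12(9-\nu)\left(Y+\tfrac d3X\right)^2+\left(35-18\nu+\tfrac{\nu^2}3\right)X^2,
$$
and the last coefficient is at least $1/3$. For $\ell\ge12$ we have
$$
\partial_\ell\Theta_\ell\ge(11-3\nu)X^2+d(7-\nu)XY+(18-4\nu)Y^2\ge5X^2-10|XY|+10Y^2\ge0 .
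$$
So $\Theta_\ell$ is positive definite for every $k\ge3$.

For $k=0$ and $k=2$, equation (17) gives
$$
Z_2-5Z_0=-2\left[(10-\nu)X_2-3dY_2\right]-2i\,(dX_2+9Y_2).
$$
Applying (20) to $Z$ and adding $c_2\Theta_6$, we obtain
$$
c_0\Gamma_0+c_2\Gamma_2\ge\frac{c_2}6\left[(76-\nu-5\nu^2)X_2^2+2d(69-3\nu)X_2Y_2+(243+27\nu)Y_2^2\right].
$$
This is positive definite because $54\cdot243>2\cdot69^2$. Hence $\Gamma(3-\nu)>0$ unless $\Omega=0$.

Interpolation between the two ends shows that, under (10),
$$
\dot{\mathcal E}<0\quad\text{unless}\quad\xi=0. \tag{21}
$$

#### 2.2.4 The spectrum

The potential terms and the constraint are relatively compact perturbations of $a(\partial_x^2-s^2)$. The essential spectrum of $\mathcal L_c$ is therefore the half-line $-as^2-a\mathbb R_+$ together with its conjugate. Its largest real part is $\mathcal T$. These perturbations are also bounded on $L^2$, so $\mathcal L_c$ is sectorial. If $\mathcal T<0$, its spectrum in $\mathrm{Re}\,\lambda\ge\mathcal T/2$ consists of finitely many eigenvalues of finite multiplicity.

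Assume (8), and let $\lambda$ be an eigenvalue with $\mathrm{Re}\,\lambda\ge0$. The associated real solutions of (9) satisfy
$$
\mathcal E(\zeta+\zeta_0)=e^{2\zeta_0\mathrm{Re}\,\lambda}\,\mathcal E(\zeta),
$$
with $\zeta_0=2\pi/|\mathrm{Im}\,\lambda|$, or with any $\zeta_0>0$ if $\lambda$ is real. By (21) they have $\xi=0$. They are thus symmetry modes, and $\lambda=0$.

If $\mathcal L_c\chi_1=\chi_0$ is a symmetry mode, the solution $\chi_1+\zeta\chi_0$ has constant $\xi$. Then (21) forces $\xi=0$, so $\chi_1$ is a symmetry mode and $\chi_0=0$. We have proved the following.

**Theorem 1.** *Under conditions (8), zero is a semisimple eigenvalue of $\mathcal L_c$, with eigenspace spanned by $i\varphi_0$ and $\partial_x\varphi_0$. The rest of the spectrum lies in $\mathrm{Re}\,\lambda<-2\eta$ for some $\eta>0$. If $\mathcal T>0$, the spectrum meets the open right half-plane.*

### 2.3 Pulses of the exact round-trip map

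#### 2.3.1 Existence

Assume (8). We seek $\varphi$ whose image under (5) is $e^{i\delta\omega}\varphi$, with $g=g_0+\varepsilon^2h$. Put $\kappa=i\omega-h$, to be found near $\kappa_0=as^2$, and define
$$
\Lambda=e^{\delta(a_g\partial_x^2-\kappa)},\qquad R_\varepsilon(\lambda)=\delta\,(e^{\delta\lambda}-\Lambda)^{-1}.
$$
Uniformly for $\mathrm{Re}\,\lambda\ge-\eta$ and $|\mathrm{Im}\,\lambda|\le\pi/\delta$, we have
$$
\left\|R_\varepsilon(\lambda)-(\lambda+\kappa-a_g\partial_x^2)^{-1}\right\|_{H^1\to H^1}=O(\delta). \tag{22}
$$
To see this, consider $(e^{z_1}-e^{z_2})^{-1}-(z_1-z_2)^{-1}$ for $\mathrm{Re}\,z_1\ge0$, $|\mathrm{Im}\,z_1|\le\pi$ and $|\arg(-z_2)|\le\vartheta<\pi/2$. The denominators vanish only at $z_1=z_2=0$, where the singularity is removable. They stay away from zero at infinity. The function is therefore bounded. Taking $z_1=\delta(\lambda+\eta)$, and for $z_2$ the Fourier symbol of $\delta(\eta-\kappa+a_g\partial_x^2)$, gives (22). By Cauchy's estimates, (22) also holds for derivatives in $\kappa$ and $a_g$.

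The equation for the pulse is
$$
\varphi-e^{-\delta\kappa}R_\varepsilon(0)N_\varepsilon(\varphi,g)=0. \tag{23}
$$
The resolvent $(\kappa-a\partial_x^2)^{-1}$ maps $L^2$ boundedly into $H^1$. By (6) and (22), the left-hand side of (23) is thus within $O(\varepsilon)$ of $\varphi-(\kappa-a\partial_x^2)^{-1}N_0(\varphi)$, as a $C^1$ map of $(\varphi,\kappa)$ into $H^1$.

We restrict to even $\varphi$ with $\int\bar\varphi_0(\varphi-\varphi_0)\,dx=0$. At $(\varphi_0,\kappa_0)$ the limiting map vanishes, and its derivative is
$$
(\chi,\kappa_1)\longmapsto(\kappa_0-a\partial_x^2)^{-1}(\kappa_1\varphi_0-\mathcal L\chi).
$$
It is the identity plus a compact operator, with two real constraints and two additional real unknowns. It is therefore Fredholm of index zero.

An element of its kernel satisfies $\mathcal L_c\chi=i(\mathrm{Im}\,\kappa_1)\varphi_0$. By Theorem 1, $\chi$ is a symmetry mode. Parity and the normalization give $\chi=0$, and then $\kappa_1=0$. So the derivative is invertible.

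The contraction principle now gives a solution $(\varphi_\varepsilon,\kappa_\varepsilon)=(\varphi_0,\kappa_0)+O(\varepsilon)$, continuous in $\varepsilon$. Since (1) is parabolic, $\varphi_\varepsilon$ lies in every Sobolev space. The saturation law in (2) holds if
$$
g_p=g\left(1+\frac{\varepsilon C^2\|\varphi_\varepsilon\|_{L^2}^2}{E_s}\right)=g_0+\frac{2g_0C^2}{E_s}\,\varepsilon+O(\varepsilon^2). \tag{24}
$$
By continuity, every $g_p$ slightly above $g_0$ is reached.

#### 2.3.2 Floquet multipliers

We linearize the round trip at fixed $g_p$, in the frame rotating with the pulse. The result is
$$
\mathcal A=\Lambda+\delta\mathcal B-\varepsilon L\alpha\,\tilde\varphi\,\langle\varphi_\varepsilon,\cdot\rangle,\qquad\mathcal B=e^{-\delta\kappa_\varepsilon}\partial_\varphi N_\varepsilon .
$$
Here $\alpha=2g_0C^2/E_s+O(\varepsilon)$ comes from differentiating (2), and $L\tilde\varphi$ is the derivative of the map in $g$. In $H^1$ we have $\tilde\varphi=\varphi_0+O(\varepsilon)$, because $\delta\partial_x^2\Lambda$ is uniformly bounded and is $O(\delta)$ on $\varphi_0$.

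Write a possible multiplier as $e^{\delta\lambda}$, with $|\mathrm{Im}\,\lambda|\le\pi/\delta$.

*Large $\lambda$.* Suppose $\mathrm{Re}\,\lambda\ge0$ and $|\lambda|\ge\lambda_1$, and put $\varepsilon_1=\varepsilon+1/\lambda_1$. By (22), $\|R_\varepsilon(\lambda)\|=O(\varepsilon_1)$. For $\varepsilon_1$ small, $\mathcal R=(e^{\delta\lambda}-\Lambda-\delta\mathcal B)^{-1}$ therefore exists. The number $e^{\delta\lambda}$ can then belong to the spectrum of $\mathcal A$ only if
$$
1+\varepsilon L\alpha\,\langle\varphi_\varepsilon,\mathcal R\tilde\varphi\rangle=0. \tag{25}
$$
We have
$$
(e^{\delta\lambda}-1)\mathcal R\tilde\varphi=\tilde\varphi+(1-R_\varepsilon\mathcal B)^{-1}\left[(e^{\delta\lambda}-\Lambda)^{-1}(\Lambda-1)+R_\varepsilon\mathcal B\right]\tilde\varphi .
$$
The operator $(e^{\delta\lambda}-\Lambda)^{-1}(\Lambda-1)$ is uniformly bounded, since $|1-e^{z_2}|\le\text{const}\,(1-|e^{z_2}|)$ in the sector used above. It is $O(\varepsilon_1)$ on $\varphi_0$, since $(\Lambda-1)\varphi_0=O(\delta)$. The right-hand side is thus $\varphi_0+O(\varepsilon_1)$, and (25) becomes
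$$
e^{\delta\lambda}=1-\varepsilon L\alpha\,\big(2+O(\varepsilon_1)\big).
$$
For a large fixed $\lambda_1$ and small $\varepsilon$, this has modulus less than one, which contradicts $\mathrm{Re}\,\lambda\ge0$.

*Bounded $\lambda$.* The equation $(e^{\delta\lambda}-\mathcal A)\chi=\delta j$ is equivalent to a system for $\chi$ and a scalar $h_1$:
$$
\chi-R_\varepsilon(\lambda)\,(\mathcal B\chi+h_1\tilde\varphi)=R_\varepsilon(\lambda)j,\qquad\langle\varphi_\varepsilon,\chi\rangle+\frac\varepsilon\alpha h_1=0 .
$$
By (6) and (22), its operators converge in norm, uniformly on compact subsets of $\mathrm{Re}\,\lambda\ge-\eta$. The limiting system is Fredholm of index zero and is equivalent to
$$
(\lambda-\mathcal L)\chi=h_1\varphi_0+j,\qquad\langle\varphi_0,\chi\rangle=0 .
$$
It is invertible unless $\lambda$ is an eigenvalue of $\mathcal L_c$. Theorem 1 therefore gives
$$
\delta\,(e^{\delta\lambda}-\mathcal A)^{-1}\longrightarrow(\lambda-\mathcal L_c)^{-1}\Pi
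$$
in norm, uniformly on the set $\{\mathrm{Re}\,\lambda\ge0,\ \eta\le|\lambda|\le\lambda_1\}$ and on the circle $|\lambda|=\eta$.

The first set thus contains no multiplier. Integration around the circle shows that the corresponding spectral projection $\mathcal P$ of $\mathcal A$ converges to a projection of rank two. Hence $\mathcal P$ has rank two for small $\varepsilon$. Its range is spanned by $i\varphi_\varepsilon$ and $\partial_x\varphi_\varepsilon$, which $\mathcal A$ fixes by symmetry. The rest of the spectrum is a compact subset of the open unit disk, so $\mathcal A^n\to\mathcal P$ in norm.

#### 2.3.3 Nonlinear stability

Fix $\varepsilon$, and choose $n$ with $\|\mathcal A^n-\mathcal P\|\le1/4$. After $n$ round trips, $\varphi_\varepsilon+\chi$ becomes
$$
\varphi_\varepsilon+\mathcal P\chi+(\mathcal A^n-\mathcal P)\chi+O(\|\chi\|^2).
$$
The first two terms are within $O(\|\chi\|^2)$ of a copy of $\varphi_\varepsilon$ shifted in time and phase by $O(\|\chi\|)$. For small $\chi$, the new field is within $\|\chi\|/2$ of this copy.

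The shifts are isometries of $H^1$ and commute with the round trip, so the argument can be repeated. The errors decrease geometrically and the successive shifts are summable. This completes the proof of our main result.

**Theorem 2.** *Let the fiber and the angles $\theta_\pm$ be such that $Q\ne0$ and the chirp defined by (3) and (4) satisfies (8). For every $g_p>g_0$ close enough to $g_0$, the laser (1), (2) has a solution $f_n=e^{in\psi}f_*$, with $\psi$ real and*
$$
f_*(t)=\varepsilon C\varphi_\varepsilon(\varepsilon t),\qquad\|\varphi_\varepsilon-\mathrm{sech}^{1+id}\|_{H^1}=O(\varepsilon),\qquad g=g_0+\varepsilon^2\mathcal T+O(\varepsilon^3), \tag{26}
$$
*where $\varepsilon$ is related to $g_p$ by (24). There are constants $K_1>0$ and $\varrho\in(0,1)$ such that, for every $f_0$ close enough to $f_*$ in $H^1$,*
$$
\left\|f_n-e^{i(n\psi+\psi_0)}f_*(\cdot-t_0)\right\|_{H^1}\le K_1\varrho^n\,\|f_0-f_*\|_{H^1}
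$$
*for some real $\psi_0$, $t_0$ and all $n\ge0$.*

The sign of $\mathcal T$ cannot be reversed. If $\mathcal T>0$, a pulse of the form (26) has $g>g_0$. The operator $\mathcal A-\Lambda$ is compact, since its terms either have rank one or contain a decaying potential followed by a smoothing operator. The essential spectral radius of $\mathcal A$ is then $e^{(g-g_0)L}>1$. This is the known instability of the background [4,12].

### 2.4 The operating regimes

#### 2.4.1 Small dispersion

Suppose $|\beta_2|\le\rho/\sqrt2$. Then $\mathcal T<0$ implies $d^2<1+|d|/\sqrt2$, hence $d^2<2$ and $\beta_2d<\rho$. The last two conditions in (8) are automatic. The chirped pulse is therefore stable near threshold if $\mathcal T<0$, and cannot be stable if $\mathcal T>0$. Only the boundary $\mathcal T=0$ is left undecided.

The compensated cavity of [1] has $\beta_2=5\times10^{-4}\ \mathrm{ps^2/m}$, $\omega_g=10\ \mathrm{ps^{-1}}$ and $L=9$ m. These values satisfy $|\beta_2|\le\rho/\sqrt2$ for all angles as soon as $\beta\le1/2$. This holds when the 90 percent output coupler is included in $\beta$.

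#### 2.4.2 Zero dispersion

For $\beta_2=0$, the condition $\mathcal T<0$ means $d^2<1$. By (4) this is $\mathcal D_i>|\mathcal D_r|/3$. A silica fiber can meet it.

Take $L=9$ m, $\beta=0.3$, $\theta_+=60^\circ$, $\theta_-=150^\circ$ and $KL=4\pi+0.1$, so that $K\simeq1.41\ \mathrm m^{-1}$. Then $Q=i\sin2\theta_+\sin KL$ and $0.40<g_0<0.41\ \mathrm m^{-1}$. Consequently
$$
\frac{|I_\pm|}{I_0}\le\frac{g_0\coth(g_0L)}{\sqrt{g_0^2+4K^2}}<0.15 .
$$
Equation (3) becomes
$$
b=\frac\gamma{2L}\left[i(P_u+P_v)+(P_v-P_u)\cot KL\right]=\frac{\gamma I_0}{6L}\left[i(5+r_1)+\left(\tfrac12+r_2\right)\cot0.1\right],
$$
with $|r_1|,|r_2|<0.15$. The last bracket has real part above $3.3$ and imaginary part of modulus below $6.7$. Theorem 2 applies.

In [1], with $K=1.5\ \mathrm m^{-1}$, mode-locking was found to disappear at small $\beta_2$, and higher-order dispersion was suggested as a remedy. The example shows that this disappearance is not a general property of the model. With a nearby birefringence, stable pulses exist at $\beta_2=0$ without any higher-order term.

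#### 2.4.3 Anomalous dispersion

For any $\beta_2<0$, the last two conditions in (8) follow from $\mathcal T<0$ whenever $d\ge-\min(\sqrt2,\,2\rho/|\beta_2|)$. The boundary $\mathcal T=0$, $d>0$ is therefore the exact onset of stability, however large $|\beta_2|$ is. For $\rho\ll|\beta_2|$ and $\mathcal D_r<0$, the range covered is, to leading order,
$$
\frac{\rho}{2|\beta_2|}<\frac{\mathcal D_i}{|\mathcal D_r|}\le\frac{5\rho}{|\beta_2|}.
$$
It extends from the onset to ten times the onset value.

## 3 Conclusion

Under conditions (8), a negative net gain is sufficient for the stability of the chirped pulse. The proof rests on the identity (15), which reduces a non-self-adjoint eigenvalue problem to inequalities between a few Legendre coefficients. Near threshold the conclusion holds for the complete two-component cavity, as exponential stability up to time and phase shifts. Gain saturation alone provides the stabilization. For $|\beta_2|\le\rho/\sqrt2$ this establishes the entire mode-locking domain proposed in [1].

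The results have limits. The last two conditions in (8) come from the proof and are not claimed to be necessary. They exclude strongly chirped pulses at large normal dispersion, such as those of the uncompensated cavity of [1]. Theorem 2 is local and does not quantify the admissible range of pump power. Self-starting, and the slow gain dynamics responsible for Q-switching, are not treated.
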